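\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\LL{\mathcal L}
\def\one{\mathbf 1}
\def\d{\mathrm d}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Central limit theorem for linear eigenvalue statistics of random geometric graphs: a short proof by interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random geometric graph joins the points of a Poisson process that lie within a fixed distance of each other. Hirsch, Nam and Otto proved that the linear eigenvalue statistics $\Tr[f(A)]$ of its adjacency matrix are asymptotically Gaussian when $f$ has two derivatives in an exponentially weighted $L^2$ space.

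We give a short proof of their theorem, which needs only one derivative. Cauchy interlacing shows that the effect of inserting a vertex on $\Tr[f(A)]$ is controlled by its effect on $\Tr[\cosh(aA)]$, which is a weighted count of closed walks through that vertex. This deterministic inequality yields both hypotheses of the Penrose--Yukich central limit theorem for $f$ itself. The argument also applies to the random connection model with an integrable connection function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of the structure of a graph is reflected in the eigenvalues of its adjacency matrix $A$, and the basic way to summarize them is through the linear statistics $\Tr[f(A)]$. For a polynomial $f$, such a statistic counts closed walks and is therefore a sum of local terms. For other test functions, the contribution of a vertex can depend on its whole connected component.

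For the Erd\H{o}s--R\'enyi graph of constant average degree, Shcherbina and Tirozzi \cite{ST} proved a central limit theorem (CLT) for these statistics on a weighted Sobolev class of test functions; see also \cite{BGM}. The spatial counterpart of that model is the random geometric graph (RGG), whose edges are determined by the positions of the vertices and are not independent. In the regime of constant average degree, the results closest to this paper are the following.
\begin{enumerate}
\item[(A)] Bordenave \cite{Bor} proved a law of large numbers for the empirical spectral distribution.
\item[(B)] Hirsch, Nam and Otto \cite[Theorem 1]{HNO} proved the CLT for test functions in the class of \cite{ST} that vanish at the origin. In a separate theorem they obtained a rate of convergence for polynomials.
\item[(C)] Hirsch, Nam, Otto and Svane \cite[Theorem 3]{HNOS} extended the CLT, for the same test functions, to weighted random connection models. These include the RGG.
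\end{enumerate}

The proofs in (B) and (C) have three stages. The first is a CLT for polynomials. The second is a variance bound for general test functions, which rests on Fourier inversion, Duhamel's formula and moment estimates for matrix exponentials. The third transfers the limit law from polynomials to general test functions. The main difficulty lies in the second stage, and this is also where the second derivative of $f$ is used.

This paper makes the following contributions.
\begin{enumerate}
\item[(A)] We prove \cite[Theorem 1]{HNO} in a single stage. An elementary inequality between a symmetric matrix and a principal submatrix replaces the Fourier--Duhamel analysis, and no CLT for polynomials has to be proved or transferred.
\item[(B)] The proof gives more than that theorem: it uses neither the second derivative nor the condition $f(0)=0$.
\item[(C)] The same proof covers the unweighted random connection model whenever the mean degree is finite.
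\end{enumerate}

Here is the idea. Let $D_f$ be the change in $\Tr[f(A)]$ when one vertex is inserted. The old and new eigenvalues interlace, so $D_f=f(0)+\int f'\xi$ for a function $\xi$ with values in $\{-1,0,1\}$ that does not depend on $f$. Moreover, $t\xi(t)\ge0$ for all $t$. There is thus no cancellation in the integral when the test function is $\cosh(at)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:idea}
|D_f-f(0)|^4\le \|f\|_c^4\,D_{\cosh(a\,\cdot)},
\end{equation}
where $\|f\|_c$ is a weighted $L^2$ norm of $f'$. Now $D_{\cosh(a\,\cdot)}$ counts closed walks through the new vertex with nonnegative weights. It is therefore bounded, in all windows at once, by one integrable random variable. Applied to $f$, inequality \eqref{eq:idea} bounds the fourth moment of $D_f$. Applied to $f$ minus a polynomial, it shows that $D_f$ converges as the window grows. These are the two hypotheses of the CLT of Penrose and Yukich \cite{PY}.

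\section{Model and main result}
\label{sec:model}

Fix $d\ge1$ and $r>0$. For a locally finite set $\QQ\subset\R^d$, let $G(\QQ)$ be the graph on $\QQ$ in which distinct points $x,y$ are adjacent when $|x-y|\le r$. If $\QQ$ is finite, $A^{\QQ}$ denotes the adjacency matrix of $G(\QQ)$, and $\Tr[f(A^\QQ)]$ is the sum of $f$ over its eigenvalues, counted with multiplicity. An empty sum is zero.

Let $\PP$ be a Poisson point process of unit intensity on $\R^d$, and put
\[
W_n:=[-n^{1/d}/2,\,n^{1/d}/2)^d,\qquad \PP_n:=\PP\cap W_n,\qquad A_n:=A^{\PP_n}.
\]
Taking the window closed would almost surely give the same graph.

\subsection{General test functions}

For $c>0$, let $\LL_c$ be the vector space of locally absolutely continuous functions $f:\R\to\R$ for which the seminorm
\[
\|f\|_c:=\Big(\int_\R|f'(t)|^2e^{-c|t|}\,\d t\Big)^{1/2}
\]
is finite. This space contains all polynomials.

\begin{maintheorem}[CLT for general test functions]
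\label{thm:main}
Let $f\in\LL_c$ for some $c>0$. Then $n^{-1}\Var(\Tr[f(A_n)])$ converges to some $\sigma_f^2\in[0,\infty)$ as $n\to\infty$, and
\[
\frac{\Tr[f(A_n)]-\E\Tr[f(A_n)]}{\sqrt n}\overset{\textup d}{\longrightarrow}\mathcal N(0,\sigma_f^2).
\]
\end{maintheorem}

In \cite[Theorem 1]{HNO}, the function $f$ is twice weakly differentiable, $f(0)=0$, and $f,f',f''$ belong to $L^2(\operatorname{sech}^2(bt)\,\d t)$ for some $b\ne0$. As usual, $f$ is identified with its continuous representative, which is locally absolutely continuous. Since $\operatorname{sech}^2(bt)\ge e^{-2|b||t|}$, the condition on $f'$ alone gives $f\in\LL_{2|b|}$. Hence Theorem~\ref{thm:main} contains that result. It also covers every Lipschitz function, for example $f(t)=|t|$, whose linear statistic is the graph energy. The rate for polynomials in \cite[Theorem 2]{HNO} is neither used nor reproved here.

\subsection{Related works: interlacing and stabilization}

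\subsubsection{Interlacing}
The function $\xi$ above is a finite-dimensional case of the Lifshitz--Krein spectral shift function, and the formula for $D_f$ is Krein's trace formula \cite{Krein}; see \cite{Kerov} for the setting of interlacing sequences. The bound $|\xi|\le1$ is a standard source of concentration inequalities for test functions of bounded variation \cite{GL,BCC}. That bound does not suffice here, since $f'$ may grow exponentially. What we add is the use of the sign of $\xi$ to bound its exponential moments by a walk count. Approximating $f'$ by polynomials is also a familiar step in random matrix theory; see for instance \cite{AZ}.

\subsubsection{Stabilization}
The general CLT that we apply is due to Penrose and Yukich \cite{PY}, and we use the version of Trinh \cite{Trinh}. It is already an input to \cite{HNO} and \cite{HNOS}, where its hypotheses are checked only for polynomials. Our bound on the number of walks uses the partition into boxes from the proof of \cite[Lemma 5.3]{HNO}. We sum the exponential series inside the expectation, so that no estimate of individual Poisson moments is needed.

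\subsection{Organization}
Section~\ref{sec:prelim} recalls the general CLT for Poisson functionals. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:other}, which is not needed for that proof, treats the random connection model.

\section{Preliminaries on the Poisson point process}
\label{sec:prelim}

The results of this section are known and involve no matrices. We write $B(x,R)$ for the closed ball with center $x$ and radius $R$. A \emph{cube} is a set $y+[0,\ell)^d$ with $y\in\R^d$ and $\ell>0$. A sequence of cubes \emph{tends to $\R^d$} if each ball is contained in all but finitely many of them. A \emph{functional} is a measurable real function on the finite subsets of $\R^d$.

\subsection{Poincar\'e inequality}

\begin{lemma}[{Poincar\'e inequality, \cite[Theorem 18.7]{LP}}]
\label{lem:poincare}
If $F$ is a functional with $\E[F(\PP_n)^2]<\infty$, then
\[
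\Var F(\PP_n)\le\int_{W_n}\E\big[(F(\PP_n\cup\{x\})-F(\PP_n))^2\big]\,\d x.
\]
\end{lemma}

\subsection{Weakly stabilizing functionals}

The \emph{add-one cost} of a functional $H$ is $D(\QQ):=H(\QQ\cup\{0\})-H(\QQ)$.

\begin{proposition}[{\cite[Theorem 3.1]{PY}, \cite[Theorem 1.1]{Trinh}}]
\label{prop:PY}
Let $H$ be a translation-invariant functional with $\E[H(\PP\cap W)^2]<\infty$ for every cube $W$. Assume the following.
\begin{enumerate}
\item[(A)] Weak stabilization: there is a finite random variable $\Delta$ such that $D(\PP\cap V_k)\to\Delta$ almost surely for every sequence of cubes $V_k\ni0$ tending to $\R^d$.
\item[(B)] Moment bound: $K:=\sup_W\E[D(\PP\cap W)^4]<\infty$, where $W$ ranges over the cubes containing $0$.
\end{enumerate}
Then $n^{-1}\Var H(\PP_n)$ converges to some $\sigma^2\in[0,\infty)$, and $n^{-1/2}(H(\PP_n)-\E H(\PP_n))$ converges in distribution to $\mathcal N(0,\sigma^2)$.
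\end{proposition}

For completeness we recall Trinh's proof. A reader who knows the result can go directly to Section~\ref{sec:proof}.

\begin{proof}
By (A) and (B), the convergence in (A) also holds in $L^2$. Since the sequence of cubes is arbitrary, for each $\eps>0$ there is an $R$ such that
\begin{equation}\label{eq:L2}
\E\big[(D(\PP\cap V)-D(\PP\cap W))^2\big]\le\eps\qquad\text{for all cubes }V,W\supseteq B(0,R).
\end{equation}
Let $\ell>2R$, and place $\lfloor n^{1/d}/\ell\rfloor^d$ disjoint cubes $C_i$ of side $\ell$ in $W_n$. Set $F_n:=H(\PP_n)$ and $S_{n,\ell}:=\sum_iH(\PP\cap C_i)$. The summands are i.i.d., so $n^{-1/2}(S_{n,\ell}-\E S_{n,\ell})$ converges in distribution to $\mathcal N(0,\sigma_\ell^2)$ and its variance converges to $\sigma_\ell^2$, where $\sigma_\ell^2:=\ell^{-d}\Var H(\PP\cap[0,\ell)^d)$.

By stationarity, inserting a point $x\in C_i$ changes $F_n-S_{n,\ell}$ by an amount distributed as
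\[
D(\PP\cap(W_n-x))-D(\PP\cap(C_i-x)).
\]
If $x\in W_n$ lies in no $C_i$, the second term is absent. The second moment of this change is always at most $4\sqrt K$, and by \eqref{eq:L2} it is at most $\eps$ when $B(x,R)$ lies in some $C_i$. The other points $x$ fill a fraction of $W_n$ that tends to $1-(1-2R/\ell)^d\le 2dR/\ell$. Lemma~\ref{lem:poincare} therefore gives
\[
\delta_\ell^2:=\limsup_{n\to\infty}n^{-1}\Var(F_n-S_{n,\ell})\le\eps+8dR\sqrt K/\ell,
\]
and so $\delta_\ell\to0$ as $\ell\to\infty$. The upper and lower limits of $(n^{-1}\Var F_n)^{1/2}$ are both within $\delta_\ell$ of $\sigma_\ell$. Hence they have a common finite value $\sigma$, and $\sigma_\ell\to\sigma$. Finally, for $s\in\R$,
\[
\limsup_{n\to\infty}\big|\E e^{is(F_n-\E F_n)/\sqrt n}-e^{-s^2\sigma_\ell^2/2}\big|\le|s|\delta_\ell,
\]
and we let $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}--General functions}
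\label{sec:proof}

In Section~\ref{ss:key} we state three ingredients and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{ss:comp} and~\ref{ss:lemmas}.

\subsection{Key ingredients}
\label{ss:key}

The main ingredient is deterministic.

\begin{proposition}[Comparison with the hyperbolic cosine]
\label{prop:comp}
Let $A$ be a real symmetric matrix, and let $B$ be obtained from $A$ by deleting one row and the corresponding column. Let $c>0$ and $a:=2c+2$. Then, for every $f\in\LL_c$,
\[
\big|\Tr[f(A)]-\Tr[f(B)]-f(0)\big|^4\le\|f\|_c^4\,\big(\Tr[\cosh(aA)]-\Tr[\cosh(aB)]\big).
\]
\end{proposition}

A \emph{walk} of length $m\ge0$ is a sequence of vertices $(x_0,\dots,x_m)$ in which consecutive vertices are adjacent. It is \emph{closed} if $x_m=x_0$. Let $w_m$ be the number of closed walks of length $m$ in the infinite graph $G(\PP\cup\{0\})$ that visit $0$. In particular, $w_0=1$.

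\begin{lemma}[Closed walks through the origin]
\label{lem:walks}
For every $a>0$, the random variable $M_a:=\sum_{m\ge0}a^mw_m/m!$ has finite expectation.
\end{lemma}

The last ingredient is classical.

\begin{lemma}[Polynomial approximation]
\label{lem:dense}
For every $f\in\LL_c$ and $\eps>0$, there is a polynomial $p$ with $p(0)=f(0)$ and $\|f-p\|_c\le\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition~\ref{prop:PY} to the translation-invariant functional $H(\QQ):=\Tr[f(A^\QQ)]$. By the Cauchy--Schwarz inequality, $|f(t)|\le Ce^{c|t|/2}$ for some constant $C$. The eigenvalues of $A^\QQ$ are at most $|\QQ|$ in absolute value, so $|H(\QQ)|\le C|\QQ|e^{c|\QQ|/2}$. Thus $H(\PP\cap W)$ is square integrable for every cube $W$.

For a test function $g$ and a cube $W\ni0$, write
\[
D_g(W):=\Tr\big[g\big(A^{(\PP\cap W)\cup\{0\}}\big)\big]-\Tr\big[g\big(A^{\PP\cap W}\big)\big].
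\]
This is linear in $g$, and $D_f(W)$ is the add-one cost of $H$ at $\PP\cap W$. Put $a:=2c+2$. We work on the event that $0\notin\PP$ and $M_a<\infty$, which has probability one by Lemma~\ref{lem:walks}.

Inserting the origin does not alter the edges between other points. Hence $D_{t^m}(W)$ counts those of the $w_m$ closed walks through $0$ that stay in $W$. This has two consequences. First, since each $w_m$ is finite, for every polynomial $p$ there is a finite radius $R_p$ such that $D_p(W)$ takes the same value for all cubes $W\supseteq B(0,R_p)$. Second, the power series of $\cosh$ gives $D_{\cosh(a\,\cdot)}(W)\le M_a$. By Proposition~\ref{prop:comp}, it follows that
\begin{equation}\label{eq:unif}
|D_g(W)-g(0)|\le\|g\|_c\,M_a^{1/4}\qquad\text{for all $g\in\LL_c$ and all cubes $W\ni0$.}
\end{equation}

\medskip
\noindent\textbf{Stabilization.}
Given $\eps>0$, choose $p$ as in Lemma~\ref{lem:dense}. If the cubes $V$ and $W$ contain $B(0,R_p)$, then \eqref{eq:unif} with $g=f-p$ gives
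\[
|D_f(V)-D_f(W)|=|D_{f-p}(V)-D_{f-p}(W)|\le2\eps M_a^{1/4}.
\]
Since $\eps$ is arbitrary, $D_f(V_k)$ is a Cauchy sequence whenever $V_k$ tends to $\R^d$, and its limit does not depend on the sequence. This is condition (A).

\medskip
\noindent\textbf{Moment bound.}
Taking $g=f$ in \eqref{eq:unif} gives $\E[D_f(W)^4]\le8f(0)^4+8\|f\|_c^4\,\E M_a$ for every cube $W\ni0$. By Lemma~\ref{lem:walks}, this is condition (B).
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}
\label{ss:comp}

\begin{proof}
\textbf{Step 1. Interlacing.}
Let $N_A(t)$ and $N_B(t)$ be the numbers of eigenvalues of $A$ and $B$ that exceed $t$. Cauchy's interlacing theorem \cite[Theorem 4.3.17]{HJ} says that $N_A(t)-N_B(t)\in\{0,1\}$ for every $t$. Hence the compactly supported step function
\[
\xi(t):=N_A(t)-N_B(t)-\one\{t<0\}
\]
satisfies
\begin{equation}\label{eq:sign}
\xi(t)\in\{0,1\}\ \text{ for }t\ge0,\qquad \xi(t)\in\{-1,0\}\ \text{ for }t<0.
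\end{equation}
For any locally absolutely continuous $g$ and any $\lambda\in\R$,
\[
g(\lambda)=g(0)+\int_\R g'(t)\big(\one\{t<\lambda\}-\one\{t<0\}\big)\,\d t.
\]
Sum this over the eigenvalues of $A$ and subtract the sum over those of $B$. Since $A$ has one more eigenvalue than $B$, we obtain
\begin{equation}\label{eq:krein}
\Tr[g(A)]-\Tr[g(B)]-g(0)=\int_\R g'(t)\xi(t)\,\d t.
\end{equation}

\medskip
\noindent\textbf{Step 2. An exponential moment of $\xi$.}
Set $T:=\Tr[\cosh(aA)]-\Tr[\cosh(aB)]$. By \eqref{eq:sign}, formula \eqref{eq:krein} for $g(t)=\cosh(at)$ reads
\[
T-1=a\int_\R\sinh(a|t|)\,|\xi(t)|\,\d t.
\]
Using $e^{a|t|}=2\sinh(a|t|)+e^{-a|t|}$, $|\xi|\le1$ and $a\ge2$, we get
\[
\int_\R e^{a|t|}|\xi(t)|\,\d t\le\frac2a(T-1)+\frac2a\le T.
\]

\medskip
\noindent\textbf{Step 3. Conclusion.}
We apply the Cauchy--Schwarz inequality twice. Since $\xi^4=|\xi|$, $a=2c+2$ and $\int_\R e^{-2|t|}\,\d t=1$,
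\[
\Big|\int_\R f'\xi\,\d t\Big|^4
\le\|f\|_c^4\Big(\int_\R e^{c|t|}\xi^2\,\d t\Big)^2
\le\|f\|_c^4\int_\R e^{-2|t|}\,\d t\int_\R e^{a|t|}\xi^4\,\d t
\le\|f\|_c^4\,T.
\]
By \eqref{eq:krein} with $g=f$, this is the assertion.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:walks} and \ref{lem:dense}}
\label{ss:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:walks}]
Let $u_m$ be the number of walks of length $m$ in $G(\PP\cup\{0\})$ that start at $0$. For $m\ge1$, a closed walk that visits $0$ is one of at most $m$ cyclic shifts of a closed walk that starts there. Hence $w_m\le2^mu_m$ for all $m\ge0$.

Tile $\R^d$ by the boxes $r(z+[0,1)^d)$, $z\in\Z^d$. The number $Z_z$ of points of $\PP$ in box $z$ is Poisson with mean $r^d$. Each step of a walk changes every coordinate of the box index by at most one, and box $z$ contains at most $Z_z+1$ vertices. Therefore
\[
u_m\le\sum_{z_1,\dots,z_m}\ \prod_{j=1}^m(Z_{z_j}+1),
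\]
where the sum runs over the $3^{dm}$ sequences with $\|z_j-z_{j-1}\|_\infty\le1$ and $z_0=0$. By H\"older's inequality, each product has expectation at most $\E[(Z_0+1)^m]$. Thus
\[
\E M_a\le\E\sum_{m\ge0}\frac{\big(2\cdot3^da(Z_0+1)\big)^m}{m!}=\E\exp\big(2\cdot3^da(Z_0+1)\big)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $\mu(\d t):=e^{-c|t|}\,\d t$, and suppose that $g\in L^2(\mu)$ is orthogonal to all polynomials. By the Cauchy--Schwarz inequality, $\int e^{b|t|}|g|\,\d\mu<\infty$ for $b<c/2$. So $z\mapsto\int e^{izt}g(t)\,\mu(\d t)$ is holomorphic in the strip $|\operatorname{Im}z|<c/2$. All its Taylor coefficients at $0$ vanish, so it vanishes identically, and $g=0$ by uniqueness of the Fourier transform. Hence polynomials are dense in $L^2(\mu)$. Choose a polynomial $q$ within distance $\eps$ of $f'$ in $L^2(\mu)$, and set $p(t):=f(0)+\int_0^tq(s)\,\d s$.
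\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Other types of random spatial networks}
\label{sec:other}

To check conditions (A) and (B), we used two properties of the graph: inserting a vertex leaves the other edges unchanged, and Lemma~\ref{lem:walks} holds. The \emph{random connection model} has both. Let $\varphi:\R^d\to[0,1]$ be measurable with $\varphi(x)=\varphi(-x)$. Given $\PP$, join each pair of distinct points $x,y\in\PP\cup\{0\}$ independently with probability $\varphi(x-y)$. Call the resulting graph $G_0$, and let $G$ be its subgraph induced on $\PP$. The subgraphs induced on the vertices in $W$ are denoted by $G_0|_W$ and $G|_W$.

\begin{theorem}
\label{thm:rcm}
Suppose that $v:=\int_{\R^d}\varphi(x)\,\d x\in(0,\infty)$. Then Theorem~\ref{thm:main} holds with $A_n$ the adjacency matrix of $G|_{W_n}$.
\end{theorem}

For the model without vertex weights, this removes from \cite[Theorem 3]{HNOS} both the second derivative of $f$ and the assumption $\int\varphi^{1/4}<\infty$. We do not treat the weighted models of that paper.

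\begin{proof}
Can and Trinh \cite[Theorem 1.1]{CT} proved that Proposition~\ref{prop:PY} remains true for translation-invariant functionals $H$ of finite graphs in $\R^d$, with $H(\PP\cap W)$ replaced by $H(G|_W)$ and $D(\PP\cap W)$ replaced by $H(G_0|_W)-H(G|_W)$. The proof in Section~\ref{ss:key} then applies unchanged, once Lemma~\ref{lem:walks} is known for $G_0$.

As in \cite{HNO,HNOS}, we integrate along a spanning tree. A walk $(x_0,\dots,x_m)$ from $0$ determines a partition of $\{0,\dots,m\}$, in which $i$ and $j$ share a block when $x_i=x_j$. Fix a partition with $k+1$ blocks. A walk with this partition is determined by its distinct vertices $y_0=0,y_1,\dots,y_k$, listed in order of first visit. For $j\ge1$, the vertex $y_j$ is first entered from $y_{\pi(j)}$, where $\pi(j)<j$ depends only on the partition. These $k$ edges are distinct. By conditional independence of the edges and the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of such walks is at most
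\[
\E\sum_{\substack{y_1,\dots,y_k\in\PP\\ \text{distinct}}}\ \prod_{j=1}^k\varphi(y_j-y_{\pi(j)})
=\int_{(\R^d)^k}\prod_{j=1}^k\varphi(y_j-y_{\pi(j)})\,\d y_k\cdots\d y_1=v^k.
\]
Let $Z$ be Poisson with mean $v$. Its moment $\E[Z^{m+1}]$ is the sum of $v^{\#\text{blocks}}$ over all partitions of $\{0,\dots,m\}$. So the number $u_m$ of walks of length $m$ from $0$ satisfies
\[
\E u_m\le v^{-1}\E[Z^{m+1}]=\E[(Z+1)^m].
\]
Since $w_m\le2^mu_m$ as before, $\E M_a\le\E e^{2a(Z+1)}<\infty$.
\end{proof}

\end{document}
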